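\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CC}{\mathbf C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\com}{\mathbf{com}}
\newcommand{\bmd}{\mathbf{bmd}}

\begin{document}
\title{A Tannaka duality with arbitrary 3-cocycle twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each countable group $\Gamma$, we construct a $\Gamma$-graded rigid
$C^*$-tensor category such that all of its twists by $3$-cocycles of $\Gamma$
are comodule categories of Hopf algebras, and such that the twisted
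associativity constraint determines the cohomology class of the cocycle.
These Hopf algebras share their coalgebra, their fusion rules and the square
of their antipode. In particular, compact matrix quantum groups admit
continuous deformations which change the representation category and leave
the square of the antipode fixed.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a finite product of copies of $\C$. Hayashi \cite{H} proved that
a tensor category embedded in the category of $R$-bimodules is the comodule
category of a face algebra, and that every finite semisimple tensor category
has a canonical embedding of this kind. His theorem was a tool in the proof
by Etingof, Nikshych and Ostrik \cite{ENO} that fusion categories cannot be
deformed. Comodule categories with infinitely many simple objects can be
deformed, and it is natural to ask what their continuous parameters are.

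The basic example is the parameter $q$ of the Drinfeld--Jimbo quantum groups.
It can be read off from the eigenvalues of $S^2$, where $S$ is the antipode.
Deformations by $2$-cocycles, such as those of Rieffel \cite{R}, do not change
the comodule category. A third operation multiplies the associativity
constraint of a $\Gamma$-graded category by a $3$-cocycle $\omega$ of $\Gamma$.
The Kazhdan--Wenzl categories \cite{KW} arise in this way. Neshveyev and
Yamashita \cite{NY} realized such twists of $q$-deformed compact Lie groups by
quantum groups (see also \cite{BNY}). There $\Gamma$ is finite, so that no
continuous parameter appears.

Classes of infinite order look incompatible with Tannaka duality. Suppose that
the category of $\Gamma$-graded vector spaces, twisted by $\omega$, embeds
into $R$-bimodules. Then $\Gamma$ permutes the minimal idempotents of $R$,
and $\omega$ is trivial on a stabilizer. By transfer, the class of $\omega$
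has finite order. A theorem of Bichon \cite{B} points in the same direction:
for a cosemisimple Hopf algebra with $S^2=\id$, the bialgebra cohomology embeds
into the Hochschild cohomology with trivial coefficients. One might therefore
expect that the comodule category of a quantum group has no continuous
parameters once $S^2$ is fixed.

We show that this is false, and that every $3$-cohomology class of every
countable group occurs as a parameter. For each such group $\Gamma$ there is a
$\Gamma$-graded category on which twisting by $H^3(\Gamma,\C^\times)$ is faithful,
and all of whose twists are comodule categories of Hopf algebras with the same
$S^2$ (Theorem \ref{main}). The eigenvalues of $S^2$ can be taken to be powers
of any prescribed rational number $r>1$. It follows that there are continuum
many monoidally inequivalent compact matrix quantum groups with the same
fusion rules, dimensions and $S^2$. It also follows that the representation
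category of such a quantum group need not be defined over $\overline{\Q}$
(Corollary \ref{family}). We know of no earlier example of either phenomenon.

The categories are built from Temperley--Lieb diagrams and a group acting on a
tree. Temperley--Lieb categories of graphs, and their modules given by weighted
graphs, are due to Etingof and Ostrik \cite{EO}, De Commer and Yamashita
\cite{DY}, and Ferrer and Hern\'andez Palomares \cite{FH}. Twisting a fiber
functor by a cochain on a larger grading group is the method of \cite{NY}.
The new point is that a weighted graph may branch over the tree. A finite
covering of a closed oriented $3$-manifold always carries a multiple of the
fundamental class, whereas our branched coverings carry none.

Our categories have infinitely many simple objects, and the result says
nothing about fusion categories. It also does not characterize the infinite
tensor categories that come from face algebras.

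Section 2 recalls the duality theorems and introduces the category attached to
a tree. Section 3 shows that this category remembers $\omega$, and gives a
criterion for its twist to come from a face algebra. Section 4 verifies the
criterion and ends with the main result and an example.

The ground field is $\C$. For a finite set $\V$, we write $R_\V=\C^\V$, and
$\bmd(R_\V)$ is the category of finite-dimensional $R_\V$-bimodules. The
category of finite-dimensional right comodules of a coalgebra $\HH$ is
$\com(\HH)$. Cochains on groups and groupoids are normalized, and homology has
integer coefficients. Since $\C^\times$ is divisible,
$H^3(G,\C^\times)=\Hom(H_3(G),\C^\times)$ for every group $G$.

\section{Preliminary}

We use Tannaka duality in the following form \cite[Theorem 3.1]{H}. Let $\CC$
be an essentially small rigid abelian tensor category, and let
$\Omega\colon\CC\to\bmd(R_\V)$ be a faithful exact linear monoidal functor.
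Then the coend $C(\Omega)$ is a Hopf $\V$-face algebra, and $\Omega$ gives a
tensor equivalence $\CC\cong\com(C(\Omega))$. The coalgebra $C(\Omega)$ depends
only on the underlying linear functor. If $\V$ is a point, $C(\Omega)$ is a
Hopf algebra. If moreover $\CC$ is a $C^*$-tensor category and $\Omega$ is a
unitary functor to Hilbert spaces, then $C(\Omega)$ is the Hopf $*$-algebra of
a compact quantum group \cite{W}. This is a compact matrix quantum group when
$\CC$ is finitely generated.

Let $\CC$ be graded by a group $G$, and let $\omega\in Z^3(G,\C^\times)$. The
\emph{twist} $\CC^\omega$ has the same objects, morphisms and tensor product as
$\CC$. Its associativity constraint
$a\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ is that of $\CC$
multiplied by $\omega(g,h,k)$, for $X,Y,Z$ of degrees $g,h,k$. Twisting
preserves rigidity, and it preserves $C^*$-structures when $|\omega|=1$.
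Cohomologous cocycles give tensor equivalent twists, by an equivalence which is
the identity on objects. Our convention for coboundaries is
\[
 (dj)(g,h,k)=\frac{j(h,k)\,j(g,hk)}{j(gh,k)\,j(g,h)} .
\]

Fix an integer $\delta\ge2$. The Temperley--Lieb category has the planar
pairings of $k$ lower and $l$ upper points as a basis of $\Hom(k,l)$, and
closed loops are replaced by the factor $\delta$. Reflection of diagrams makes
it a $C^*$-category \cite{J}.

Let $G$ act without inversions on a tree $\T$, and let $o$ be a vertex. A path
in $\T$ is a sequence of successively adjacent vertices. A \emph{backtrack} is
a subpath of the form $(v,v',v)$. Given two paths $p,p'$, we call a pairing
\emph{admissible} if its regions can be labelled by vertices of $\T$ so that the
labels along the lower and upper boundaries are $p$ and $p'$. Admissibility is
preserved by composition, juxtaposition and reflection.

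Consider the pairs $(p,g)$, where $g\in G$ and $p$ is a path from $o$ to $go$.
The space of morphisms $(p,g)\to(p',g')$ is the span of the admissible pairings
if $g=g'$, and is zero otherwise. Put
\[
 (p,g)\otimes(p',g')=(p\cdot gp',\,gg'),
\]
and tensor morphisms by juxtaposition. We denote by $\CC(G,\T)$ the additive
idempotent completion of this category. Its endomorphism algebras are
finite-dimensional $C^*$-algebras, so it is semisimple, and its unit object is
simple. Nested cups and caps make $(g^{-1}\bar p,g^{-1})$ a dual of $(p,g)$,
where $\bar p$ is the reversed path. Thus $\CC(G,\T)$ is a $G$-graded rigid
$C^*$-tensor category. Deleting a backtrack from $p$ gives a direct summand of
$(p,g)$.

\section{The twisted $\V$-Tannaka duality}

Put $\CC=\CC(G,\T)$. We first recover the class of $\omega$ from $\CC^\omega$.

For $g\in G$, let $X_g=([o,go],g)$, where $[o,go]$ is the geodesic. An
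innermost cap or cup of an admissible pairing must stand at a backtrack.
A geodesic has none, so $\End(X_g)=\C$ and $X_g$ is simple. The path underlying
$X_g\otimes X_h$ can backtrack only at the junction of its two geodesics. Hence
an admissible pairing $X_g\otimes X_h\to X_{gh}$ has no cups, and its caps are
nested around the junction. There is exactly one such pairing, so
\[
 \dim\Hom(X_g\otimes X_h,X_{gh})=1 .
\]
Let $m_{g,h}$ be the positive multiple of this pairing with
$m_{g,h}m_{g,h}^*=\id$. In $\CC^\omega$, define two scalar endomorphisms of
$X_{ghk}$ by
\begin{align*}
 F(g,h,k)&=m_{g,hk}\,(\id\otimes m_{h,k})\;a\;(m_{g,h}^*\otimes\id)\,m_{gh,k}^*,\\
 F'(g,h,k)&=m_{gh,k}\,(m_{g,h}\otimes\id)\;a^{-1}\,(\id\otimes m_{h,k}^*)\,m_{g,hk}^*.
\end{align*}
A composite of pairings is a power of $\delta$ times a pairing, and the only
admissible pairing in $\End(X_{ghk})$ is the identity. Therefore
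\begin{equation}\label{sixj}
 F=\omega F_0,\qquad F'=\omega^{-1}F_0,\qquad F_0(g,h,k)>0,
\end{equation}
where $F_0$ does not depend on $\omega$. If we replace $m_{g,h}$ by
$j(g,h)m_{g,h}$ and $m_{g,h}^*$ by $j(g,h)^{-1}m_{g,h}^*$, then $F$ is multiplied
by $dj$ and $F'$ by $(dj)^{-1}$.

Let $c$ be a $3$-cycle of the bar complex of $G$. Let $G_c$ be the finite set of
elements $g,h,k,gh,hk,ghk$, where $[g|h|k]$ runs over the terms of $c$. Suppose
that a tensor equivalence $\CC^\omega\to\CC^{\omega'}$ fixes the isomorphism
class of $X_g$ for each $g\in G_c$. Choose isomorphisms between these objects
and their images. The equivalence then multiplies each relevant $m_{g,h}$ by a
scalar $j(g,h)$, and $m_{g,h}^*$ by its inverse. By \eqref{sixj}, we have
$\omega=\omega'\,dj$ on every term of $c$. Hence
\begin{equation}\label{detect}
 \omega(c)=\omega'(c).
\end{equation}

Suppose next that $G$ and $\T$ are countable and that $H_3(G)$ is generated by
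finitely many cycles $c_i$. Let $G_0$ be the union of the sets $G_{c_i}$, and
fix $\omega$. Consider tensor equivalences $\CC^{\omega'}\to\CC^\omega$, for
varying $\omega'$. Since $\CC$ has countably many simple objects, there are
countably many possibilities for the classes of the images of the $X_g$,
$g\in G_0$. If two such equivalences, for $\omega'$ and $\omega''$, realize the
same possibility, we compose one with a quasi-inverse of the other. Then
\eqref{detect} shows that $\omega'$ and $\omega''$ are cohomologous. So only
countably many classes $[\omega']$ satisfy $\CC^{\omega'}\cong\CC^\omega$.

Now we construct embeddings. A \emph{branched covering} of $\T$ consists of a
$G$-graph $\Y$, possibly with multiple edges, an equivariant graph map
$\pi\colon\Y\to\T$ with finite non-empty fibers over vertices and edges, and a
$G$-invariant positive function $w$ on the oriented edges of $\Y$. We require
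\begin{equation}\label{weights}
 w(\epsilon)\,w(\bar\epsilon)=1,\qquad
 \sum_{\epsilon}w(\epsilon)=\delta .
\end{equation}
The second equation is imposed for each vertex $y$ of $\Y$ and each oriented
edge $e$ of $\T$ starting at $\pi(y)$; the sum runs over the lifts of $e$
starting at $y$. The weight $w(\alpha)$ of a path $\alpha$ in $\Y$ is the
product of the weights of its edges.

Put $\V=\pi^{-1}(o)$. Define a bimodule $\Omega(p,g)$ over $R=R_\V$ by
\[
 \lambda\,\Omega(p,g)\,\mu
 =\mathrm{span}\{\text{lifts of $p$ which go from $\lambda$ to $g\mu$}\}
 \qquad(\lambda,\mu\in\V),
\]
and declare the lifts to be orthonormal. An elementary cap acts on the two
edges that it joins by
\[
 \epsilon\,\epsilon'\mapsto
 \begin{cases}\sqrt{w(\epsilon)}&(\epsilon'=\bar\epsilon),\\ 0&(\epsilon'\ne\bar\epsilon),\end{cases}
\]
and leaves the rest of the path unchanged. An elementary cup acts by the
adjoint map. Caps and cups in disjoint positions commute. The first equation of
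\eqref{weights} gives the zigzag relations, and the second gives the value
$\delta$ for a closed loop. As in \cite{EO,DY,FH}, these are all the relations
between admissible diagrams. We obtain a $*$-functor
$\Omega\colon\CC\to\bmd(R)$, which is exact because $\CC$ is semisimple.

Let $\Pi$ be the following groupoid with object set $\V$. An arrow from
$\lambda$ to $\mu$ is a pair $([\alpha],g)$, where $g\in G$ and $[\alpha]$ is a
homotopy class of paths in $\Y$ from $\lambda$ to $g\mu$. The product is
\[
 ([\alpha],g)\,([\beta],h)=([\alpha\cdot g\beta],gh).
\]
The projection $\Pi\to G$ is a homomorphism. Each basis vector $\alpha$ of
$\Omega(p,g)$ has the degree $([\alpha],g)\in\Pi$. Caps and cups only delete or
insert a pair $\epsilon\bar\epsilon$, so every morphism of $\CC$ preserves this
degree.

Assume that the pull-back of $\omega$ to $\Pi$ equals $d\psi$ for a $2$-cochain
$\psi$ on $\Pi$. We write $\psi(\alpha,\beta)$ for its value on the degrees of
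$\alpha$ and $\beta$. For $X=(p,g)$ and $Y=(p',g')$, define
\begin{equation}\label{phi}
 \varphi_2\colon\Omega(X)\otimes_R\Omega(Y)\to\Omega(X\otimes Y),\qquad
 \alpha\otimes\beta\mapsto\psi(\alpha,\beta)\,\alpha\cdot g\beta .
\end{equation}
Concatenation is a bijection between the bases, so $\varphi_2$ is invertible.
It is natural, because $w$ is $G$-invariant and morphisms preserve degrees.
Compatibility of $\varphi_2$ with the associativity constraint of $\CC^\omega$
is the identity
\[
 \omega\cdot\psi(\alpha\beta,\gamma)\,\psi(\alpha,\beta)
 =\psi(\alpha,\beta\gamma)\,\psi(\beta,\gamma),
\]
which is $\omega=d\psi$. The paths of length zero identify $\Omega(\mathbf 1)$
with $R$. Thus $\Omega$ is a monoidal functor on $\CC^\omega$. It is faithful,
since $\mathbf 1$ is a summand of $X\otimes X^\vee$ for each simple $X$. If
$|\omega|=1$, we can replace $\psi$ by $\psi/|\psi|$, and then $\Omega$ is
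unitary. We denote the resulting face algebra $C(\Omega)$ by $\HH_\omega$.

Suppose finally that $\V$ is a point. The coalgebra $\HH_\omega$ does not depend
on $\omega$. It is spanned by the matrix coefficients $u_{\alpha\beta}$ of the
comodules $\Omega(p,g)$. By \eqref{phi}, the product is
\begin{equation}\label{product}
 u_{\alpha\beta}\,u_{\alpha'\beta'}
 =\frac{\psi(\beta,\beta')}{\psi(\alpha,\alpha')}\;
 u_{\alpha\cdot g\alpha',\;\beta\cdot g\beta'} .
\end{equation}

To compute $S^2$, let $X=(p,g)$ and $X'=(g^{-1}\bar p,g^{-1})$, with coefficient
matrices $u$ and $u'$. We index the basis $g^{-1}\bar\alpha$ of $\Omega(X')$ by
$\alpha$, and write $\xi\in\Pi$ for the degree of $\alpha$. The nested caps
$X'\otimes X\to\mathbf 1$ and $X\otimes X'\to\mathbf 1$ give invariant bilinear
forms. Their matrices $E$ and $E'$ are diagonal, with entries
\[
 E_\alpha=w(\alpha)^{-1/2}\,\psi(\xi^{-1},\xi),\qquad
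 E'_\alpha=w(\alpha)^{1/2}\,\psi(\xi,\xi^{-1}).
\]
Invariance means that ${}^tu'\,E\,u=E$ and ${}^tu\,E'\,u'=E'$. Hence
$S(u)=E^{-1}\,{}^tu'\,E$ and $S(u')=E'^{-1}\,{}^tu\,E'$, and so
$S^2(u)=\rho\,u\,\rho^{-1}$ with $\rho=E^{-1}E'$. Evaluating $\omega=d\psi$ at
$(\xi,\xi^{-1},\xi)$, we find
\[
 \rho_\alpha=w(\alpha)\,\omega(g,g^{-1},g)^{-1}.
\]
The last factor does not depend on $\alpha$. Therefore
\begin{equation}\label{S2}
 S^2(u_{\alpha\beta})=\frac{w(\alpha)}{w(\beta)}\,u_{\alpha\beta}.
\end{equation}
We have proved the following twisted form of the $\V$-Tannaka duality.

\begin{thm}\label{twisted}
Let $\CC=\CC(G,\T)$ and $\omega,\omega'\in Z^3(G,\C^\times)$.

\textup{(1)} There is a tensor equivalence $\CC^\omega\cong\CC^{\omega'}$
fixing the isomorphism class of every object if and only if
$[\omega]=[\omega']$. If $G$ and $\T$ are countable and $H_3(G)$ is finitely
generated, then at most countably many classes $[\omega']$ satisfy
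$\CC^{\omega'}\cong\CC^\omega$.

\textup{(2)} Let $\Y$ be a branched covering of $\T$ such that $\omega$ becomes
a coboundary on $\Pi$. Then $\CC^\omega\cong\com(\HH_\omega)$ for a Hopf
$\V$-face algebra $\HH_\omega$.

\textup{(3)} If in addition $\V$ is a point, then $\HH_\omega$ is a Hopf algebra
whose coalgebra and squared antipode \eqref{S2} do not depend on $\omega$. It
comes from a compact quantum group when $|\omega|=1$.
\end{thm}

\noindent{\it Remark}.
If $\CC^\omega$ is tensor equivalent to a $C^*$-tensor category, then the
$m_{g,h}$ can be rescaled to be coisometries for that structure. After this
rescaling $F'=\overline F$, so \eqref{sixj} gives $|\omega\,dj|=1$. Hence
$\CC^\omega$ is unitarizable exactly when $|\omega(c)|=1$ for all $3$-cycles $c$.

\section{The branched fiber functor}

Let $\Gamma$ be a countable group, $A$ a subgroup of $H_3(\Gamma)$, and $r=m/n$
a rational number with integers $m>n\ge1$. We put $\delta=mn$. Choose elements
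$a_i\in A$ and $g_i\in\Gamma$ $(i\in I)$ which generate $A$ and $\Gamma$
respectively. We take $I$ countable and non-empty, and finite if $A$ and
$\Gamma$ are finitely generated.

We first represent each $a_i$ by a $3$-manifold which splits along a torus.
By Thom's theorem \cite{T}, $a_i$ is the image of the fundamental class of a
closed connected oriented $3$-manifold $M$ under a map $M\to B\Gamma$. After a
connected sum with $S^1\times S^2$, we may assume that $M\ne S^3$ and that $g_i$
lies in the image of $\pi_1M$. Every closed connected oriented $3$-manifold has
an open book decomposition with connected binding \cite{M}. Since $M\ne S^3$,
the page is not a disk. The exterior $M^\circ$ of the binding is therefore
aspherical, and its boundary torus is $\pi_1$-injective.

Write $\Sigma_{g,b}$ for the compact oriented surface of genus $g$ with $b$
boundary circles. Replace the tubular neighborhood $D^2\times S^1$ of the
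binding by $\Sigma_{2,1}\times S^1$, and call the resulting closed manifold
$N_i$. Pinching $\Sigma_{2,1}$ onto $D^2$ gives a map $N_i\to M$ of degree one,
which is surjective on fundamental groups. Cutting $\Sigma_{2,1}$ into
$\Sigma_{1,2}$ and $\Sigma_{1,1}$, we get
\[
 N_i=P_i\cup Q_i,\qquad
 P_i=M^\circ\cup(\Sigma_{1,2}\times S^1),\qquad
 Q_i=\Sigma_{1,1}\times S^1 .
\]
Both pieces are aspherical. Their common boundary is a torus whose fundamental
group $\Lambda_i\cong\Z^2$ injects into $\pi_1P_i$ and $\pi_1Q_i$. Each piece
contains a non-separating torus, namely a non-separating curve of the surface
times $S^1$. Intersection with these tori defines epimorphisms
\begin{equation}\label{epi}
 \pi_1P_i\to\Z,\qquad \pi_1Q_i\to\Z
\end{equation}
which vanish on $\Lambda_i$.

Let $G$ be the free product of the groups
$\pi_1N_i=\pi_1P_i*_{\Lambda_i}\pi_1Q_i$. The $N_i$ are aspherical, so $H_3(G)$
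is free abelian on the classes $[N_i]$. The natural homomorphism $G\to\Gamma$
is surjective, and the image of $H_3(G)$ in $H_3(\Gamma)$ is exactly $A$.

We regard $G$ as the fundamental group of the following tree of groups. There
is a central vertex $o$ with trivial group. For each $i$ there are vertices
$u_i$ and $v_i$ with groups $\pi_1P_i$ and $\pi_1Q_i$, an edge $ou_i$ with
trivial group, and an edge $u_iv_i$ with group $\Lambda_i$. Let $\T$ be its
Bass--Serre tree \cite{S}, and put $\CC=\CC(G,\T)$. The homomorphism
$G\to\Gamma$ makes $\CC$ a faithfully $\Gamma$-graded category.

Next we define a branched covering $\Y$ of $\T$. Put
\[
 t=n^2(m^2-1)\ge1,\qquad k=n^2+t=\delta^2,\qquad l=m^2+t .
\]
The fiber over $o$ is a single point $\tilde o$. The fibers over $u_i$ and $v_i$
are $\Z/k$ and $\Z/l$, on which $\pi_1P_i$ and $\pi_1Q_i$ act by translation
through \eqref{epi}. Choose partitions
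\[
 \Z/k=B\sqcup B',\qquad \Z/l=D\sqcup D',\qquad
 |B|=n^2,\quad|D|=m^2,\quad|B'|=|D'|=t,
\]
and a bijection $B'\to D'$. The edges over $ou_i$ and $u_iv_i$ are as follows.
In each case the opposite orientation has the inverse weight.
\begin{itemize}
\item[(a)] There is one edge from $\tilde o$ to each point of $\Z/k$, of weight
 $1/\delta$.
\item[(b)] There is one edge from each point of $B$ to each point of $D$, of
 weight $n/m$.
\item[(c)] There are $\delta$ parallel edges from each point of $B'$ to its
 partner in $D'$, each of weight $1$.
\end{itemize}
The group $\Lambda_i$ fixes the fibers over $u_i$ and $v_i$ pointwise, and we
let it fix the edges (b) and (c). Inducing from the vertex and edge
stabilizers to $G$, we obtain the $G$-graph $\Y$. The conditions \eqref{weights}
reduce to
\[
 k\cdot\frac1\delta=m^2\cdot\frac nm=n^2\cdot\frac mn=\delta ,
\]
together with the evident equalities at the far end of an edge (a) and at both
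ends of the edges (c).

Since $\V=\{\tilde o\}$, the groupoid $\Pi$ is a group. It is the fundamental
group of the Borel construction $\Y\times_GEG$. This space is connected because
$\Y/G$ is connected, and it is aspherical because $\Y$ is a graph. Hence
$H_3(\Pi)$ is the equivariant homology group $H_3^G(\Y)$, and likewise
$H_3(G)=H_3^G(\T)$. We claim that
\begin{equation}\label{zero}
 \text{the map $H_3(\Pi)\to H_3(G)$ is zero.}
\end{equation}

For every graph $Z$ on which $G$ acts without inversions, there is an exact
sequence, natural in $Z$,
\[
 \bigoplus_{v}H_3(G_v)\to H_3^G(Z)\xrightarrow{\ \partial\ }
 \bigoplus_{e}H_2(G_e)\to\bigoplus_{v}H_2(G_v).
\]
Here $v$ and $e$ run over the orbits of vertices and edges, and $G_v$, $G_e$ are
the stabilizers \cite[Chapter VII]{Br}. For $Z=\T$ the first term vanishes,
because $P_i$ and $Q_i$ are aspherical $3$-manifolds with non-empty boundary.
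So $\partial$ embeds $H_3(G)$ into $\bigoplus_iH_2(\Lambda_i)=\bigoplus_i\Z$.

Take $\zeta\in H_3^G(\Y)$ and fix $i$. The element $\partial\zeta$ assigns an
integer $c_\epsilon$ to each edge $\epsilon$ of type (b) or (c) over $u_iv_i$.
By naturality, it suffices to show that $\sum_\epsilon c_\epsilon=0$.

The vertices of $\Y$ over $u_i$ form one orbit. Its stabilizer is the
fundamental group of the connected $k$-fold cyclic covering $\tilde P_i$ of
$P_i$ defined by \eqref{epi}. The boundary of $\tilde P_i$ consists of $k$ tori,
indexed by the points $y\in\Z/k$. The stabilizer of an edge starting at $y$
corresponds to the torus with index $y$. Since $\tilde P_i$ is connected and
oriented, the kernel of $H_2(\partial\tilde P_i)\to H_2(\tilde P_i)$ is
generated by the sum of all the boundary tori. By exactness, the sum of the
$c_\epsilon$ over the edges at $y$ is an integer $x$ which does not depend on
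$y\in\Z/k$. The same argument for $Q_i$ shows that the sum over the edges at a
point of $\Z/l$ is an integer $x'$ which does not depend on that point.

A matched pair of points of $B'$ and $D'$ gives $x=x'$. Summing $c_\epsilon$
over all edges of type (b), first along $B$ and then along $D$, gives
$n^2x=m^2x'$. Since $m\ne n$, we get $x=0$. Thus $\sum_\epsilon c_\epsilon=kx=0$,
which proves \eqref{zero}.

By \eqref{zero}, every $3$-cocycle of $G$ with values in $\C^\times$ or in
$\mathbb R$ becomes a coboundary on $\Pi$. So Theorem \ref{twisted} applies to
the pull-back of every $\omega\in Z^3(\Gamma,\C^\times)$. Two such pull-backs are
cohomologous exactly when the cocycles agree on $A$. A path from $\tilde o$ to
$g\tilde o$ leaves the orbit of $\tilde o$ as often as it enters it. The weights
of type (a) therefore cancel, and the weight of the path is a power of $r$.

It remains to see that $\CC$ is finitely generated when $I$ is finite. Put
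\[
 U_g=\bigl((o,u_i,go),g\bigr)\quad(g\in\pi_1P_i),\qquad
 V_g=\bigl((o,u_i,v_i,gu_i,go),g\bigr)\quad(g\in\pi_1Q_i).
\]
Deleting backtracks shows that $U_{gh}$ is a summand of $U_g\otimes U_h$ and that
$V_{gh}$ is a summand of $V_g\otimes V_h$. So finitely many of these objects
generate all of them.

Now let $(p,g)$ be arbitrary. At each visit of $p$ to a vertex in the orbit of
some $u_i$, insert a backtrack to an adjacent vertex in the orbit of $o$. The
new object contains $(p,g)$ as a summand. Cutting its path at the vertices in
the orbit of $o$ expresses it as a tensor product. Each factor is either some
$U_a$, or has the form
\[
 \bigl((o,u_i,av_i,abu_i,abco),\,abc\bigr)\qquad(a,c\in\pi_1P_i,\ b\in\pi_1Q_i).
\]
The latter object is a summand of $U_a\otimes V_b\otimes U_c$. This proves finite
generation, and we arrive at the main result.

\begin{thm}\label{main}
Let $\Gamma$ be a countable group, $A$ a subgroup of $H_3(\Gamma)$, and $r>1$ a
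rational number. There exist a faithfully $\Gamma$-graded rigid $C^*$-tensor
category $\CC$, a coalgebra $\HH$, and for each $\omega\in Z^3(\Gamma,\C^\times)$ a
Hopf algebra structure $\HH_\omega$ on $\HH$, with the following properties.
\begin{itemize}
\item[(i)] There is a tensor equivalence $\com(\HH_\omega)\cong\CC^\omega$. The
 fusion rules and the dimensions of the simple comodules do not depend on
 $\omega$.
\item[(ii)] The square of the antipode does not depend on $\omega$. It is
 diagonalizable, and its eigenvalues are integral powers of $r$.
\item[(iii)] If $|\omega|=1$, then $\HH_\omega$ is the Hopf $*$-algebra of a
 compact quantum group.
\item[(iv)] There is a tensor equivalence $\CC^\omega\cong\CC^{\omega'}$ fixing the
 isomorphism class of every object if and only if $\omega$ and $\omega'$ agree
 on $A$.
\item[(v)] If $\Gamma$ and $A$ are finitely generated, then each $\HH_\omega$ is a
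 finitely generated algebra, and each tensor equivalence class is attained by
 at most countably many of the characters $\omega|_A\in\Hom(A,\C^\times)$.
\end{itemize}
\end{thm}

Take $\Gamma=\Z^3$ and $A=H_3(\Z^3)=\Z$, and let $\kappa$ be a real $3$-cocycle
with value $1$ on the generator. On $\Pi$ we have $\kappa=db$ for a real cochain
$b$. For $\tau\in\mathbb R$, use $\omega=e^{\sqrt{-1}\,\tau\kappa}$ and
$\psi=e^{\sqrt{-1}\,\tau b}$. By \eqref{product}, the multiplication of
$\HH_\omega$ is real analytic in $\tau$. The restriction of $\omega$ to $A$ is
the number $z=e^{\sqrt{-1}\,\tau}$.

The category $\CC$ is defined by diagrams with integer coefficients. So the
conjugate of $\CC^\omega$ by an automorphism $\sigma$ of $\C$ is
$\CC^{\sigma\omega}$. If $\CC^\omega$ has a form over $\overline\Q$, then
$\CC^{\sigma\omega}\cong\CC^\omega$ for every $\sigma$ fixing $\overline\Q$. For
transcendental $z$, the numbers $\sigma z$ form an uncountable set, and this
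contradicts (v). We obtain the following consequence.

\begin{cor}\label{family}
For each rational number $r>1$, there is a real analytic one-parameter family
of compact matrix quantum groups with constant fusion rules, constant
dimensions and constant $S^2$, such that the eigenvalues of $S^2$ are powers of
$r$ and the family meets continuum many monoidal equivalence classes. For all
but countably many values of the parameter, the representation category has no
form over $\overline\Q$.
\end{cor}

\noindent{\it Remark}.
The basis vectors of $\Omega(U_g)$ have weight $1$, and those of $\Omega(V_g)$
have weights in $\{r^{-1},1,r\}$. By choosing $r$ close to $1$, we can make the
eigenvalues of $S^2$ on the generators of $\HH_\omega$ as close to $1$ as we
like. The proof of \eqref{zero} breaks down exactly at $r=1$. We do not know
whether there are coamenable compact quantum groups with the properties in
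Corollary \ref{family}.

\medskip
\noindent{\it Example}.
The manifold $N=\Sigma_{2,0}\times S^1$ is already a union of two copies $P$ and
$Q$ of $\Sigma_{1,1}\times S^1$, so the construction applies to it directly. Here
\[
 G=\Gamma=\langle a,b,c,d\mid[a,b][c,d]=1\rangle\times\langle s\rangle,
 \qquad H^3(G,\C^\times)=\C^\times,
\]
with $\pi_1P=\langle a,b,s\rangle$ and $\pi_1Q=\langle c,d,s\rangle$. Take $m=2$ and
$n=1$, so that $\delta=2$, $k=4$ and $l=7$. Let $a$ act on $\Z/4$ and $c$ on
$\Z/7$ by adding $1$, and let $b,d,s$ act trivially. Choose $B=\{0\}$ and
$D=\{0,1,2,3\}$.

Counting lifts, we find that the simple comodules $X_a$, $X_b$, $X_s$ have
dimension $4$, and that $X_d$ has dimension $16$. All their basis vectors have
weight $1$. The simple comodule $X_c$ has dimension $15$. Its basis consists of
two paths of weight $1/2$, eleven of weight $1$ and two of weight $2$, so its
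quantum dimension is $16$. These data are the same for every $z\in\C^\times$, and
each tensor equivalence class is attained by at most countably many $z$. For
$|z|=1$ we get compact matrix quantum groups. For $|z|\ne1$ we get cosemisimple
Hopf algebras with the same positive operator $S^2$, and by the remark after
Theorem \ref{twisted} their comodule categories are not unitarizable.

\end{document}
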